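# Secure Sum Capacity of the Gaussian Broadcast Channel with Public Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice broadcasts to Bob and Calvin over a Gaussian channel. Each receiver must decode his own message and learn nothing about the other's. The receivers follow the protocol and may send Alice any feedback, but all of it is overheard. For every power $P$ and all independent noises, of variances $N_1$ and $N_2$, we prove that the secure sum capacity is
$$\tfrac12\log\Big(1+\frac P{N_1}\Big)+\tfrac12\log\Big(1+\frac P{N_2}\Big)-\log\Big(1+\frac P{N_1+N_2}\Big).$$
We also find an arc of the capacity boundary, which includes the largest equal rate, and we determine the whole region to within $1/16$ bit per receiver. The protocol uses feedback to split the modulo sum of two ciphertexts into additive shares, one for each receiver. A single common correction then delivers both ciphertexts.

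## 1 Introduction

An access point, Alice, has one message for Bob and another for Calvin, and neither of them may learn anything about the other's message. On a scalar Gaussian channel without feedback, the noisier receiver cannot be sent any secret message. If the noise levels are equal, neither can [3, 4]. Feedback helps, but on a radio link it is overheard like everything else.

Czap, Prabhakaran, Diggavi and Fragouli [1] found the secure capacity region when the channel erases packets and the feedback consists of public acknowledgments. They viewed erasures as an idealization and as a step towards noisy wireless channels. We take up the noisy case.

**Question:** At what rates can two mutually confidential messages be sent over a Gaussian broadcast channel if all feedback is public?

The erasure protocol does not carry over. It uses the fact that an overheard packet is known exactly to Alice and to the receiver who overheard it, so that it can be added to a later transmission. Gaussian noise leaves each receiver with partial knowledge of every symbol, and forwarding that knowledge means paying for the noise as well.

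**Our contributions:** We show that both receivers can simultaneously get their own point-to-point capacities minus the same penalty, $\frac12\log(1+P/(N_1+N_2))$, and that no scheme has a larger sum rate. We obtain an exact boundary arc starting at this point, and we place the rest of the boundary within $1/16$ bit. A variant of the protocol gives the secrecy capacity against a silent eavesdropper to the same accuracy.

The protocol combines three ideas.

- Alice steers a weighted sum of the two outputs towards the modulo sum of two ciphertexts. This gives the receivers additive shares, and one correction serves both.
- She conveys the correction through the *order* in which she interleaves many copies of a feedback code. This costs the better receiver nothing.
- The receivers feed back only hashes of their outputs. What the hashes leave hidden becomes the next pair of keys.

Unlike [1], we do not treat receivers who send false feedback.

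**Related work:** The erasure result was extended to more receivers in [2]. Maurer [5] and Ahlswede and Csiszár [6] showed that public discussion allows key agreement against a better-placed eavesdropper. In their models Alice can also speak on the public channel, whereas here every ciphertext must cross the noisy channel.

Secure feedback was studied in [7, 8]. For Gaussian channels, secrecy costs nothing if the eavesdropper sees the fed-back outputs only through noise [9, 10]. Bounds for general feedback appear in [11], bounds for two confidential messages with output feedback in [12], and secure degrees of freedom with delayed channel state in [13]. We know of no earlier capacity result for the model treated here.

We use the Schalkwijk–Kailath scheme [14] in its control form [15], and we pass keys from block to block as in [7, 8, 11]. Making one transmission useful to two receivers goes back to [16–19]. Modulo arithmetic was combined with Schalkwijk–Kailath coding in [20], for a different purpose, and signalling by permutations is due to Slepian [21]. The converse adapts the key balance of [1], using the key bound of [5, 6] and the entropy power argument of Bergmans [22].

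**Outline:** Section 2 sets up the model and Section 3 states the result. Sections 4 and 5 give the protocol and its analysis, Section 6 the converse, and Section 7 extensions and open questions. The lemmas are proved in the appendices.

## 2 Problem formulation and system model

Bob is receiver 1 and Calvin is receiver 2. Throughout, $\{i,j\}=\{1,2\}$ and logarithms are binary. At time $t$ Alice sends $X_t\in\mathbb R$ and receiver $i$ observes
$$Y_{i,t}=X_t+Z_{i,t}.$$
The noises are independent, white and Gaussian, with variances $0<N_1\le N_2$. The available power is $P>0$.

**Assumptions:** After each channel use, receiver $i$ may send Alice a symbol $F_{i,t}$ from a finite alphabet of any size. We write $F_t=(F_{1,t},F_{2,t})$. Each receiver overhears the other's feedback and may use it to attack the other's message, but decoding may not rely on it. Otherwise the feedback would be a free relay link between the receivers, which is a different problem.

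The parties have private randomness $\Theta_A,\Theta_1,\Theta_2$ and public randomness $\Omega$. These are independent of each other, of the messages and of the noise. No secret is shared in advance.

### 2.1 Security and reliability requirements

**Definition 1.** An $(n,\epsilon,k_1,k_2)$ *scheme* has messages $W_i\in\{0,1\}^{k_i}$ and meets the following conditions.

- $X_t$ is a function of $(W_1,W_2,\Theta_A,\Omega,F^{t-1})$, and $\sum_{t\le n}X_t^2\le nP$.
- $F_{i,t}$ is a function of $(Y_i^t,\Theta_i,\Omega,F^{t-1})$.
- For every message pair, receiver $i$ recovers $W_i$ from $(Y_i^n,\Theta_i,\Omega)$ with error probability at most $\epsilon$.

**Definition 2.** The *view* of receiver $j$ is $V_j=(Y_j^n,F^n,\Theta_j,\Omega)$. The scheme is *secure* if, for both $j$ and every value of $W_j$, changing the value of $W_i$ changes the law of $V_j$ by at most $\epsilon$ in total variation.

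**Definition 3.** A pair $(R_1,R_2)\in\mathbb R_+^2$ is *achievable* if for every $\epsilon>0$ there is a secure $(n,\epsilon,k_1,k_2)$ scheme with $n\ge1/\epsilon$ and $k_i/n\ge R_i-\epsilon$. The *secret message capacity region* $\mathcal R$ is the set of achievable pairs.

## 3 Main result

Put
$$\alpha_i=\frac{N_j}{N_1+N_2},\qquad N_0=\alpha_1N_1=\alpha_2N_2,\qquad C_k(v)=\tfrac12\log\Big(1+\frac v{N_k}\Big)\quad(k=0,1,2).$$
Thus $N_0$ is the noise variance of $\alpha_1Y_1+\alpha_2Y_2$. Define
$$\kappa^*=\tfrac12\log\Big(1+\frac P{N_1+N_2}\Big),\qquad R_i^*=C_i(P)-\kappa^*,$$
and the decreasing functions
$$\Phi_i(x)=\frac{(1+P/N_i-\alpha_jx)(1-\alpha_jx)}{\alpha_i^2},\qquad 0<x<1/\alpha_j .$$
Let $R_{\rm eq}$ be the unique solution of $2^{4R}=\Phi_2(2^{2R})$.

**Theorem 1.** *For all $P>0$ and $0<N_1\le N_2$ the following hold.*

*(a) The pair $(R_1^*,R_2^*)$ is achievable, and $\max_{\mathcal R}(R_1+R_2)=R_1^*+R_2^*$.*

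*(b) The region satisfies*
$$[0,R_1^*]\times[0,R_2^*]\ \subseteq\ \mathcal R\ \subseteq\ [0,R_1^*+\tfrac1{16}]\times[0,R_2^*+\tfrac1{16}].$$

*(c) For $R_2^*\le R_2\le R_{\rm eq}$, the largest $R_1$ with $(R_1,R_2)\in\mathcal R$ is given by $2^{2(R_1+R_2)}=\Phi_2(2^{2R_2})$. In particular, $R_{\rm eq}$ is the largest rate that both receivers can have at once.*

Without feedback the secure sum capacity is $C_1(P)-C_2(P)$, so public feedback adds exactly $2R_2^*$. With equal noises and signal-to-noise ratio $s$, each receiver gets $\frac12\log\frac{2+2s}{2+s}$. As $s\to0$, the sum is then asymptotic to the capacity of one link with no secrecy requirement.

Achievability is proved in Theorem 2 and the converse in Theorem 3. We combine them at the end of Section 6.

### 3.1 A simplified example with equal noise levels

This example is informal. Take $N_1=N_2=1$ and $P=2$, and put $\rho=\sqrt{3/2}$. The target rate is $\log\rho\approx0.292$ bit for each receiver. Alice sends $X_t=G_t+f_t+S_t$. Here $G_t$ is a codeword of power 1 that both receivers decode, and $S_t$ is private noise of power $1/2$.

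*Shares.* View the ciphertexts $u_1,u_2$ as points of $[0,1)$. Alice starts from $f_1=u_1+u_2\bmod1$ and updates
$$f_{t+1}=\rho f_t-(\rho-1/\rho)\big(\tfrac12Y_{1,t}+\tfrac12Y_{2,t}-G_t\big).$$
The power of $f_t$ tends to $1/2$. Unrolling $m$ steps gives $f_1\approx L_1+L_2$ with error of order $\rho^{-m}$, where receiver $i$ can compute $L_i$.

*Correction.* The number $\tau=L_2-u_2\approx u_1-L_1 \pmod 1$ gives each receiver his own ciphertext. It takes about $m\log\rho$ bits, and the codeword of the next block has exactly this rate.

*Keys.* Alice knows $X_t$, so a hash lets her recover $Y_{1,t}$ at the cost of the noise entropy. Bob's remaining secret has rate $h(Y_1|Y_2,G)-h(Z_1)=\log\rho$, and the same holds for Calvin. These keys encrypt the next messages.

If Alice instead put both ciphertexts in the common codeword and used the remaining power only for keys, the best power split would give about $0.228$ bit each.

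*Towards the general protocol.* When $N_1<N_2$, a common codeword that Calvin can decode wastes part of Bob's channel. We therefore add a second feedback loop for Bob alone, with a deliberately reduced gain. It correlates the outputs over time, which lets both receivers recognize the order in which the symbols were sent. That order carries the correction.

## 4 Protocol

**Parameters:** Write $\alpha=\alpha_1$ and $\beta=\alpha_2$, so that $\alpha\ge\beta$. Fix $v_1,v_2$ with
$$\beta P\le v_1\le v_2\le\alpha P,\qquad C_0(v_1)-C_1(v_1)=C_2(P)-C_2(v_2).\tag{1}$$
The target rates are
$$R_1=C_0(v_2)-\kappa,\qquad R_2=C_0(v_1)-\kappa,\qquad\text{where }\kappa=C_1(v_1).\tag{2}$$
Set
$$v_0=\alpha v_1,\quad \rho_0=2^{R_2},\quad\rho_1=2^{R_1-R_2},\quad g_0=\rho_0-\frac1{\rho_0},\quad g_1=\alpha\Big(\rho_1-\frac1{\rho_1}\Big).$$
Since $C_1(\beta P)=C_2(\alpha P)=\kappa^*$ and $C_0(\alpha P)=C_1(P)$, we have
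$$C_0(v_0)=\kappa,\qquad C_2(v_2)\le\kappa,\qquad R_1+\kappa\le C_1(P),\tag{3}$$
$$\rho_0^2=\frac{v_1+N_0}{v_0+N_0},\qquad\rho_1^2=\frac{v_2+N_0}{v_1+N_0}.\tag{4}$$
Let $P_0=v_1$ if $v_1=v_2$, and otherwise let
$$P_0=\frac{(v_2+N_2)(\alpha-\beta)}{\alpha^2-\beta^2\rho_1^2}-N_2 .$$
Lemma 1 will show that $0<P_0\le P$.

The remaining parameters are a slack $\delta\in(0,R_2/3)$, a quantizer step $\Delta\in(0,1]$, integers $m,\ell,B$, and an integer $\lambda$ supplied by Lemma 2. Put
$$M_0=2^{\lfloor m(R_2-\delta)\rfloor},\qquad M_1=2^{\lfloor m(R_1-R_2)\rfloor}.$$

**Main idea:** A *lane* is a feedback code of length $m$. A *block* interleaves $\ell$ independent lanes, in an order chosen by a *label*. Each block produces two keys and the label for the next block.

### Protocol description

*One lane*

1. The inputs are $c_1=(\theta,u_1)$ for Bob and $c_2=u_2$ for Calvin, with $\theta\in\{0,\dots,M_1-1\}$ and $u_1,u_2\in\{0,\dots,M_0-1\}$. Alice sets $u=(u_1+u_2)\bmod M_0$, $e_1=\theta/M_1$ and $f_1=u/M_0$.

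2. For $t=1,\dots,m$ she sends
$$X_t=G_t+e_t+f_t+S_t .$$
The pilots $G_t\sim\mathcal N(0,P-P_0)$ are public, the $S_t\sim\mathcal N(0,v_0)$ are private, and all are independent. Receiver $i$ uses a fresh public dither $D_{i,t}$, uniform on $[0,\Delta)$. He rounds $(Y_{i,t}+D_{i,t})/\Delta$ to the nearest integer $Q_{i,t}$ and sets $\hat Y_{i,t}=\Delta Q_{i,t}-D_{i,t}$. Alice learns $Q_{i,t}$ through step 5 and updates
$$e_{t+1}=\rho_1e_t-g_1(\hat Y_{1,t}-G_t),\qquad f_{t+1}=\rho_0f_t-g_0(\alpha\hat Y_{1,t}+\beta\hat Y_{2,t}-G_t-e_t).\tag{5}$$
If $v_1=v_2$, then $e_t\equiv0$.

3. With sums over $t=1,\dots,m$, she computes
$$L_0=M_1g_1\sum\rho_1^{-t}(\hat Y_{1,t}-G_t),$$
$$L_1=M_0g_0\sum\rho_0^{-t}(\alpha\hat Y_{1,t}-G_t-e_t),\qquad L_2=M_0g_0\beta\sum\rho_0^{-t}\hat Y_{2,t}.$$
The *correction* is $\tau=(\lfloor L_2\rfloor-u_2)\bmod M_0$. The *rounding error* is $\nu=(\nu_1,\nu_2)$, where $\nu_1=\theta-\lfloor L_0\rfloor$ and $\nu_2=u-\lfloor L_1\rfloor-\lfloor L_2\rfloor$. Thus
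$$\theta=\lfloor L_0\rfloor+\nu_1,\qquad u_1\equiv\tau+\lfloor L_1\rfloor+\nu_2,\qquad u_2\equiv\lfloor L_2\rfloor-\tau\pmod{M_0}.\tag{6}$$
Calvin can compute $L_2$. Bob can compute $L_0$, and also $L_1$ once he knows $\theta$. So $(\tau,\nu)$ gives each receiver his input.

*One block*

4. A label is a string of $\ell(\log M_0+\lambda)$ bits. A fresh public codebook assigns to each label $m$ permutations of the $\ell$ lanes, all independent and uniform. The block has $m$ rounds of $\ell$ channel uses. In round $t$, Alice sends the $t$-th symbol of every lane, ordered by the $t$-th permutation of the incoming label. Pilots belong to lanes and dithers belong to channel positions, so the receivers can quantize without knowing the label.

5. After round $t$, receiver $i$ feeds back a hash of his $\ell$ new integers, of length $\lceil\ell(H(Q_{i,t}|X_tD_{i,t})+\delta)\rceil$ bits. Alice decodes the integers using her inputs and the dithers. Every hash in the protocol is a fresh, public, uniformly random function.

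6. The key $K_i$ is a hash of all $m\ell$ integers of receiver $i$, of length $\lfloor\ell m(R_i-3\delta)\rfloor$ bits. Alice compresses the $\ell$ rounding errors into a *hint* of $\lambda\ell$ bits, reserving one word to signal that compression failed. The outgoing label consists of the $\ell$ corrections and the hint. It is all zeros if compression failed.

*Encryption and decoding*

7. Alice runs blocks $0,\dots,B+1$, starting with the zero label. Each message is cut into $B$ pieces $W_i^{(b)}$ of the same length as $K_i$. For $1\le b\le B$, the bit string formed by the $\ell$ inputs $c_i$ of block $b$ begins with
$$\bar c_i^{(b)}=W_i^{(b)}\oplus K_i^{(b-1)}\oplus\sigma_i^{(b)},\tag{7}$$
where $\sigma_i^{(b)}$ is a fresh public uniform string. All other input bits, including those of blocks $0$ and $B+1$, are private and uniform.

8. After each block, the receivers decode its incoming label (Lemma 4). The incoming labels of blocks $b$ and $b+1$ give the lane order, corrections and rounding errors of block $b$. Receiver $i$ then obtains $W_i^{(b)}$ from (6) and (7).

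9. Alice appends idle channel uses, so that $n=\lceil(1+\delta)(B+2)m\ell\rceil$. If a symbol would take her total energy above $nP$, she stays silent from then on.

## 5 Analysis

**Theorem 2.** *For all $v_1,v_2$ satisfying (1), the pair (2) is achievable.*

The proof uses four lemmas. They assume that the lane inputs are independent and uniform and that Alice knows the integers $Q_{i,t}$. A symbol without a time index denotes the whole sequence of a lane. We write $h_i=\frac12\log2\pi eN_i$, and $o(1)$ denotes a term that vanishes when first $m\to\infty$ and then $\Delta\to0$.

**Lemma 1.** *We have $0<P_0\le P$. The second moments of $e_t$ and $f_t$ are bounded uniformly in $t,m,\Delta,\delta$. Moreover,*
$$\frac1m\sum_t\mathbb EX_t^2\le P+o(1),\qquad\frac1m\sum_th(\hat Y_{i,t})\ge h_i+C_i(P)-o(1),$$
$$\frac1mh(\hat Y_1|G,\theta)\le h_1+\kappa+o(1),\qquad\frac1mh(\hat Y_2|G)\le h_2+C_2(v_2)+o(1).$$

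**Lemma 2.** *There is an integer $\lambda$, independent of $m,\Delta,\delta$, with $H(\nu)<\lambda$.*

**Lemma 3.** *Let $E_j=(c_j,G,Y_j,D_1,D_2)$. Then*
$$H(Q_i|E_j)-\sum_tH(Q_{i,t}|X_tD_{i,t})\ge m(R_i-\delta-o(1)).$$

**Lemma 4.** *Let $I_i=\sum_th(\hat Y_{i,t})-h(\hat Y_i|G)$. Then $I_i\ge m(R_2-o(1))$. If $\log M_0+\lambda<I_i$, receiver $i$ can decode the incoming label with error probability tending to zero as $\ell\to\infty$.*

We also use two standard facts. Consider $\ell\to\infty$ independent copies of a pair $(Q,E)$, where $Q$ takes countably many values and $H(Q|E)<\infty$. Fix $\eta>0$.

- *Slepian–Wolf coding* [23]. A random hash of $Q^\ell$ of length at least $\ell(H(Q|E)+\eta)$, together with $E^\ell$, determines $Q^\ell$ with probability tending to one.
- *Privacy amplification* [24, 25]. Let $J$ be any further variable of at most $\ell r$ bits. Let $\varphi$ be a random hash of length at most $\ell(H(Q|E)-r-\eta)$, independent of $(Q^\ell,E^\ell,J)$. Then $\varphi(Q^\ell)$ is within vanishing total variation of being uniform and independent of $(\varphi,E^\ell,J)$.

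*Proof of Theorem 2.* Fix $\delta$ and $B$. Choose $\Delta$ and then $m$ so that $\lambda<m\delta/2$ and all the $o(1)$ terms above are smaller than $\frac\delta2\min(1,P)$. In particular, the strings in (7) fit into the lane inputs. All limits below are for $\ell\to\infty$.

In the *ideal run*, Alice is handed the receivers' integers and ignores the energy limit. The feedback is still sent. The *core* of a block consists of the inputs, pilots, private noise, channel noise and dithers of its lanes, together with its hash functions rewritten to act on vectors in lane order.

Condition on the messages, the codebooks and all earlier blocks. The fresh strings $\sigma_i^{(b)}$ make the inputs independent and uniform. Permuting i.i.d. variables, or the argument of a uniformly random function, does not change their law. Hence the cores are i.i.d. and independent of the codebooks, and their law does not depend on the messages.

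By Slepian–Wolf coding, Alice decodes all the feedback with probability tending to one. By Lemma 1 and the law of large numbers, the energy stays below $nP$ with probability tending to one. When both events hold, the real and ideal runs coincide. It therefore suffices to analyze the ideal run.

### 5.1 Security

For one block, let $\mathcal E_j$ consist of the $\ell$ copies of $E_j$, all the feedback, the hint, and the hash functions in lane order. This is a function of the core.

Beyond the copies of $E_j$ and the hash functions, $\mathcal E_j$ contains only the feedback of receiver $i$ and the hint. By Lemma 3, subtracting their lengths from $H(Q_i|E_j)$ leaves more than $m(R_i-3\delta)$ bits per lane. By privacy amplification, $K_i$ is within some $\epsilon_\ell\to0$ of being uniform and independent of $\mathcal E_j$.

The key $K_j$ is a function of $\mathcal E_j$. By (6), so is the outgoing label, for either value of $j$. Now fix the messages $w_1,w_2$. The whole view $V_j$ is then a function of $w_j$, the codebooks, and the list
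$$\mathcal E_j^{(0)},\dots,\mathcal E_j^{(B+1)},\qquad\sigma_i^{(b)}=\bar c_i^{(b)}\oplus w_i^{(b)}\oplus K_i^{(b-1)}\quad(1\le b\le B).$$
Indeed, the labels restore the channel order, and (7) gives the strings $\sigma_j^{(b)}$.

Core 0 enters this list only through $(\mathcal E_j^{(0)},K_i^{(0)})$. Replacing $K_i^{(0)}$ by an independent uniform string therefore changes the law of the list by at most $\epsilon_\ell$. After this replacement, $\sigma_i^{(1)}$ is uniform and independent of all the cores. So core 1 now enters only through $(\mathcal E_j^{(1)},K_i^{(1)})$, and we can repeat the argument.

After $B$ replacements the law no longer depends on $w_i$. Any two values of $w_i$ thus give views within $2B\epsilon_\ell$ of each other.

### 5.2 Error probability

By Lemma 2, the compression in step 6 succeeds with probability tending to one. Since
$$\log M_0+\lambda<m(R_2-\delta/2)<I_i,$$
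Lemma 4 shows that both receivers decode every label with probability tending to one. When these events hold, step 8 returns the correct messages. None of the bounds depends on the messages.

The rates tend to $\frac{B(R_i-3\delta)}{(B+2)(1+\delta)}$. Taking $\delta$ small and $B$ large completes the proof. ∎

## 6 Impossibility result (converse)

**Theorem 3.** *Let $(R_1,R_2)\in\mathcal R$ and $x_i=2^{2R_i}$. For $i=1,2$,*
$$\alpha_jx_i<1\qquad\text{and}\qquad x_1x_2\le\Phi_i(x_i).\tag{8}$$

*Proof.* Take a secure scheme with rates $r_i=k_i/n$, and let the messages be independent and uniform. Put $\delta=\epsilon(1+\max_ir_i)$. Then
$$H(W_i|Y_i^n\Theta_i\Omega)\le n\delta,\qquad I(W_i;V_j|W_j)\le n\delta.\tag{9}$$
The first bound is Fano's inequality. For the second, the posterior of $W_i$ is on average within $\epsilon$ of uniform, and a law within $d$ of uniform on $k$ bits has entropy at least $k(1-d)-1$. Fano's inequality also keeps $r_i$ bounded, so $\delta\to0$ as $\epsilon\to0$.

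Let $Y_t=(Y_{1,t},Y_{2,t})$, $\Lambda=(\Theta_1,\Theta_2,\Omega)$ and $\Pi_t=(Y^{t-1},\Lambda)$. Note that $\Pi_t$ determines $F^{t-1}$. Define
$$a_i=\frac1n\sum_tI(X_t;Y_{i,t}|\Pi_tW_i),\qquad b_i=\frac1n\sum_tI(X_t;Y_t|\Pi_tW_i),$$
$$b_0=\frac1n\sum_tI(X_t;Y_t|\Pi_tW_1W_2).$$
Since $0\le a_i\le C_i(P)$, we may write $a_i=C_i(v_i)$ with $v_i\in[0,P]$. Lemmas 5–8 of Appendix B give
$$r_i\le C_i(P)-a_i+\delta,\qquad r_j-\delta\le b_i-b_0\le r_j,$$
$$r_j\le b_i-a_i+2\delta,\qquad b_i\le C_0(v_i).$$
The second and third relations imply $b_0\ge\max(a_1,a_2)-2\delta$. Hence $r_j\le C_0(v_i)-\max(a_1,a_2)+3\delta$.

Let $\epsilon\to0$ along a sequence on which $v_1$ and $v_2$ converge, and put $y_i=1+v_i/N_i$ in the limit. Since $1+v_i/N_0=(y_i-\alpha_j)/\alpha_i$, we obtain, for both choices of $i$,
$$x_iy_i\le1+P/N_i,\qquad x_j\max(y_1,y_2)\le(y_i-\alpha_j)/\alpha_i.\tag{10}$$
Exchanging $i$ and $j$ in the second inequality gives $y_j(1-\alpha_jx_i)\ge\alpha_i$. Thus $\alpha_jx_i<1$, and
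$$x_j\le\frac{y_i-\alpha_j}{\alpha_iy_j}\le\frac1{\alpha_i^2}\Big(\frac{1+P/N_i}{x_i}-\alpha_j\Big)(1-\alpha_jx_i).$$
This is (8). ∎

*Intuition.* The quantity $b_0$ is the rate of fresh randomness that Alice injects. The quantity $a_i$ is the rate at which receiver $i$ picks up information beyond his own message. Secrecy forces $b_0\ge a_i$, which is the key balance of [1]. But fresh randomness also takes up part of both receivers' channels. At the largest sum rate, $a_1=a_2=b_0=\kappa^*$.

*Proof of Theorem 1.* Let $y=2^{2\kappa^*}$ and $x_i^*=2^{2R_i^*}=(1+P/N_i)/y$. Using $\alpha_j(1+P/N_i)=y-\alpha_i$, we get
$$1-\alpha_jx_i^*=\alpha_i/y,\qquad1+P/N_i-\alpha_jx_i^*=\alpha_ix_i^*(1+P/N_j).$$
Hence $\Phi_i(x_i^*)=x_1^*x_2^*$.

(a) The choice $v_1=\beta P$, $v_2=\alpha P$ satisfies (1) and gives $(R_1^*,R_2^*)$ in (2). Conversely, take any achievable pair. If $x_i\ge x_i^*$ for some $i$, then $x_1x_2\le\Phi_i(x_i)\le x_1^*x_2^*$. Otherwise both factors are smaller than their starred values.

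(b) The first inclusion follows from (a). For the second, suppose $x_i=(1+d)x_i^*$ with $d>0$, and put $w=y/(1+d)$. Since $x_j\ge1$, (8) gives
$$\alpha_i^2w\le(w-\alpha_j)(\alpha_i-dw),$$
with both factors positive. This rearranges to $dw(w-\alpha_j)\le\alpha_i\alpha_j(w-1)$, so $w>1$. With $q=\sqrt{\alpha_i}$,
$$d\le\frac{\alpha_i\alpha_j}{(w-1)+\alpha_i/(w-1)+1+\alpha_i}\le\frac{\alpha_i\alpha_j}{(1+q)^2}=\frac{q^2(1-q)}{1+q}.$$
The last expression is largest at $q=(\sqrt5-1)/2$, where it equals $q^5<0.0902<2^{1/8}-1$. Thus $R_i-R_i^*<1/16$.

(c) The upper bound is (8) with $i=2$. For achievability, define $v_1$ and $v_2$ by
$$1+\frac{v_1}{N_1}=\frac{\alpha_2}{1-\alpha_1x_2},\qquad1+\frac{v_2}{N_2}=\frac{1+P/N_2}{x_2}.$$
Both sides of the equation in (1) then equal $R_2$, and the rate $R_1$ in (2) satisfies $x_1x_2=\Phi_2(x_2)$. The condition $R_2\ge R_2^*$ gives $v_1\ge\beta P$ and $v_2\le\alpha P$. The condition $R_2\le R_{\rm eq}$ gives $R_1\ge R_2$, which means $v_2\ge v_1$. So Theorem 2 applies.

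Finally, $R_{\rm eq}\ge R_2^*$ because $(x_2^*)^2\le x_1^*x_2^*=\Phi_2(x_2^*)$, and (8) excludes any larger equal rate. ∎

## 7 Extensions and discussion

**Silent eavesdropper:** Suppose that receiver $j$ has no message and sends no feedback. This is the Gaussian wiretap channel with public feedback.

**Corollary 1.** *The secrecy capacity of receiver $i$ against a silent eavesdropper lies in $[R_i^*,R_i^*+\frac1{16}]$.*

*Proof.* The upper bound is Theorem 1(b). For the lower bound, set $f_t\equiv0$, $\tau=u_i$ and $\nu_2=0$, and drop $c_j$. Add $u_i$, which is now independent of the signals in its lane, to $E_j$. Alice no longer needs feedback from receiver $j$.

For $i=1$, take $v_1=\beta P$ and $v_2=\alpha P$, and give $S_t$ variance $v_1$. The process $O$ of Appendix A is again white with variance $v_1+N_0$, so Lemmas 1, 2 and 4 are unchanged. In (13), $H(c_1)$ becomes $H(\theta)$ and $\kappa$ becomes $C_0(v_1)=\kappa+R_2^*$. This does not lower the bound, so Lemma 3 holds.

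For $i=2$, also set $e_t\equiv0$, drop $\theta$, and give $S_t$ and $G_t$ variances $\alpha P$ and $\beta P$. The outputs are now i.i.d. Up to $o(1)$, the label rate in Lemma 4 is $I(G_t;Y_{2,t})=R_2^*$. The key rate in Lemma 3 is
$$I(S_t;Y_{2,t}|Y_{1,t}G_t)=C_1(P)-C_1(\alpha P)\ge C_2(P)-C_2(\alpha P)=R_2^*.$$
In both cases Section 5 applies to receiver $i$. ∎

**Comparison with erasures:** For reception probabilities $p_1,p_2$, the two boundary lines found in [1] meet at $R_i=p_i-p_1p_2/(p_1+p_2-p_1p_2)$ packets per use. There too, each receiver gets his own capacity minus a common penalty.

**The rest of the boundary:** For $R_2<R_2^*$ and for $R_2>R_{\rm eq}$ we have only the additive guarantee of Theorem 1(b). We do not know whether (8) is tight there.

**Malicious receivers:** Corollary 1 shows that Alice can deliver $R_i^*$ while ignoring receiver $j$ altogether. Whether she can guarantee this rate against false feedback, and still deliver both rates when both receivers are honest, remains open.

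**Resources:** The feedback rate is finite for each $\Delta$ but grows like $\log(1/\Delta)$. We have not tried to minimize it, the public randomness, or the decoding complexity.

## References

1. L. Czap, V. M. Prabhakaran, S. Diggavi, C. Fragouli. Secure capacity region for erasure broadcast channels with feedback. arXiv:1110.5741, 2011.
2. L. Czap, V. M. Prabhakaran, C. Fragouli, S. Diggavi. Secret communication over broadcast erasure channels with state-feedback. *IEEE Trans. Inf. Theory*, 2015.
3. A. D. Wyner. The wire-tap channel. *Bell Syst. Tech. J.*, 1975.
4. S. K. Leung-Yan-Cheong, M. E. Hellman. The Gaussian wire-tap channel. *IEEE Trans. Inf. Theory*, 1978.
5. U. Maurer. Secret key agreement by public discussion from common information. *IEEE Trans. Inf. Theory*, 1993.
6. R. Ahlswede, I. Csiszár. Common randomness in information theory and cryptography I. *IEEE Trans. Inf. Theory*, 1993.
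7. R. Ahlswede, N. Cai. Transmission, identification and common randomness capacities for wire-tap channels with secure feedback from the decoder. LNCS 4123, 2006.
8. E. Ardestanizadeh, M. Franceschetti, T. Javidi, Y.-H. Kim. Wiretap channel with secure rate-limited feedback. *IEEE Trans. Inf. Theory*, 2009.
9. D. Gündüz, D. R. Brown III, H. V. Poor. Secret communication with feedback. arXiv:0812.1713.
10. C. Li, Y. Liang, H. V. Poor, S. Shamai. Secrecy capacity of colored Gaussian noise channels with feedback. *IEEE Trans. Inf. Theory*, 2019.
11. G. Bassi, P. Piantanida, S. Shamai. The wiretap channel with generalized feedback: secure communication and key generation. arXiv:1507.07091.
12. B. Dai, L. Yu, Z. Ma. Feedback coding schemes for the broadcast channel with mutual secrecy requirement. arXiv:1804.03426.
13. S. Yang, M. Kobayashi, P. Piantanida, S. Shamai. Secrecy degrees of freedom of MIMO broadcast channels with delayed CSIT. *IEEE Trans. Inf. Theory*, 2013.
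14. J. P. M. Schalkwijk, T. Kailath. A coding scheme for additive noise channels with feedback I. *IEEE Trans. Inf. Theory*, 1966.
15. N. Elia. When Bode meets Shannon: control-oriented feedback communication schemes. *IEEE Trans. Autom. Control*, 2004.
16. L. H. Ozarow, S. K. Leung-Yan-Cheong. An achievable region and outer bound for the Gaussian broadcast channel with feedback. *IEEE Trans. Inf. Theory*, 1984.
17. L. Georgiadis, L. Tassiulas. Broadcast erasure channel with feedback: capacity and algorithms. NetCod, 2009.
18. M. A. Maddah-Ali, D. Tse. Completely stale transmitter channel state information is still very useful. *IEEE Trans. Inf. Theory*, 2012.
19. O. Shayevitz, M. Wigger. On the capacity of the discrete memoryless broadcast channel with feedback. *IEEE Trans. Inf. Theory*, 2013.
20. A. Ben-Yishai, O. Shayevitz. The AWGN BC with MAC feedback: a reduction to noiseless feedback via interaction. arXiv:1503.05297.
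21. D. Slepian. Permutation modulation. *Proc. IEEE*, 1965.
22. P. Bergmans. A simple converse for broadcast channels with additive white Gaussian noise. *IEEE Trans. Inf. Theory*, 1974.
23. D. Slepian, J. K. Wolf. Noiseless coding of correlated information sources. *IEEE Trans. Inf. Theory*, 1973.
24. C. H. Bennett, G. Brassard, C. Crépeau, U. Maurer. Generalized privacy amplification. *IEEE Trans. Inf. Theory*, 1995.
25. R. Renner, S. Wolf. Simple and tight bounds for information reconciliation and privacy amplification. ASIACRYPT, 2005.
26. R. M. Gray. *Entropy and Information Theory*. Springer, 2nd ed., 2011.
27. A. El Gamal, Y.-H. Kim. *Network Information Theory*. Cambridge University Press, 2011.

## A Proof of lemmas in Section 5

Write $\hat Y_{i,t}=Y_{i,t}+U_{i,t}$. Each dither is fresh, so $U_{i,t}$ is uniform on $[-\Delta/2,\Delta/2]$ given $(c_1,c_2,G,S,Z_1,Z_2)$ and all other dithers used up to time $t$. Hence the $U_{i,t}$ are i.i.d. and independent of $(c_1,c_2,G,S,Z_1,Z_2)$.

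### Proof of Lemma 1

*Stability.* Put $\hat Z_i=Z_i+U_i$ and $\gamma=\beta\rho_1+\alpha/\rho_1$. Then (5) becomes
$$f_{t+1}=f_t/\rho_0-g_0(S_t+\alpha\hat Z_{1,t}+\beta\hat Z_{2,t}),\qquad e_{t+1}=\gamma e_t-g_1(f_t+S_t+\hat Z_{1,t}).$$
The first recursion is stable because $\rho_0>1$. If $v_1=v_2$, then $e\equiv0$, and the filters below that involve $\rho_1$ are the identity. If $v_1<v_2$, then $\alpha>\beta$, and (1) and (4) give
$$1<\rho_1^2\le\rho_*^2:=\frac{\alpha P+N_0}{\beta P+N_0}<\frac\alpha\beta .$$
Therefore
$$1-\gamma^2=\frac{(\rho_1^2-1)(\alpha^2-\beta^2\rho_1^2)}{\rho_1^2}>0,$$
and the second recursion is stable too.

Every signal below is thus the output of a stable time-invariant filter. It is a sum of three independent terms:

- the Gaussian response to $(G,S,Z_1,Z_2)$, whose variance converges to its steady-state value;
- the response to $(U_1,U_2)$, whose variance is $O(\Delta^2)$;
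- the response to $(e_1,f_1)\in[0,1)^2$, which decays geometrically.

This proves the bound on second moments.

*Steady state.* We now set $U_1=U_2=0$. The noises $Z^+=\alpha Z_1+\beta Z_2$ and $Z^-=Z_1-Z_2$ are independent, with variances $N_0$ and $N_1+N_2$. Let $z$ denote the unit delay. The filter $A_\rho=(1-\rho z)/(1-z/\rho)$ has constant modulus $\rho$ on the unit circle.

The recursion for $f$ gives
$$O:=f+S+Z^+=A_{\rho_0}(S+Z^+).$$
By (4), $O$ is white with variance $v_1+N_0$. It is independent of $Z^-$. It follows that
$$Y_1-G-e=O+\beta Z^-\quad\text{has variance }v_1+N_1.\tag{11}$$

Next, $Y_2-G=e+O-\alpha Z^-$ and $(1-\gamma z)e=-g_1z(O+\beta Z^-)$. Since $\gamma+g_1=\rho_1$ and $\gamma-\beta g_1/\alpha=1/\rho_1$, we obtain
$$\frac{1-\gamma z}{1-z/\rho_1}\,(Y_2-G)=A_{\rho_1}O-\alpha Z^-.\tag{12}$$
The right side is white, with variance $\rho_1^2(v_1+N_0)+\alpha^2(N_1+N_2)=v_2+N_2$.

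For $v_1<v_2$, inverting the filter gives
$$\operatorname{Var}(Y_{2,t}-G_t)=(v_2+N_2)\Big(1+\frac{(\gamma-1/\rho_1)^2}{1-\gamma^2}\Big)=\frac{(v_2+N_2)(\alpha-\beta)}{\alpha^2-\beta^2\rho_1^2}=P_0+N_2 .$$
For $v_1=v_2$ the variance is again $P_0+N_2$. Hence $X_t-G_t$ has steady-state variance $P_0$, which is positive because this signal contains $S_t$.

The bound $P_0\le P$ is clear if $v_1=v_2$. Otherwise it follows from $v_2\le\alpha P$, $\rho_1\le\rho_*$ and the identity
$$\alpha^2-\beta^2\rho_*^2=(\alpha-\beta)\,\frac{\alpha P+N_2}{P+N_2}.$$
So $X_t$ has steady-state variance $P$, which proves the power bound.

*Entropies.* The entropy of $\hat Y_{i,t}$ is at least that of its Gaussian term, whose variance tends to $P+N_i$. This proves the lower bound.

For the upper bounds, use the chain rule and subtract from each output a function of the conditioning variables. For Bob, subtract $G_t+e_t$, which is determined by $\theta$, $G$ and $\hat Y_1^{t-1}$. For Calvin, apply the causal filter in (12), whose leading coefficient is 1, to $\hat Y_2-G$. By (11) and (12), the residuals have second moments at most $v_1+N_1+O(\Delta^2)$ and $v_2+N_2+O(\Delta^2)$ as $t\to\infty$. The Gaussian maximum entropy bound finishes the proof. ∎

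### Proof of Lemma 2

Unrolling (5) gives
$$\theta=L_0+M_1\rho_1^{-m}e_{m+1},\qquad u=L_1+L_2+M_0\rho_0^{-m}f_{m+1}.$$
Since $M_1\le\rho_1^m$ and $M_0\le\rho_0^m$, we have $|\nu_1|\le1+|e_{m+1}|$ and $|\nu_2|\le2+|f_{m+1}|$. By Lemma 1, these integer variables have bounded second moments, and hence bounded entropy. ∎

### Proof of Lemma 3

The map $(Q,D)\mapsto\Delta Q-D$ is a measure-preserving bijection from $\mathbb Z\times[0,\Delta)$ to $\mathbb R$. In particular, $(Y_j,D_j)$ and $(\hat Y_j,U_j)$ determine each other. Put $V=(c_j,G,\hat Y_j,U_j)$, so that $E_j$ is equivalent to $(V,D_i)$. Then
$$H(Q_i|E_j)=h(\hat Y_i|V)-h(D_i|V)\ge h(\hat Y_i|V)-m\log\Delta .$$
Since $D_{i,t}$ is independent of $X_t$,
$$H(Q_{i,t}|X_tD_{i,t})=h(Z_{i,t}+U_{i,t})-\log\Delta\le h_i+o(1)-\log\Delta .$$
It remains to show that $h(\hat Y_i|V)\ge m(h_i+R_i-\delta-o(1))$. Conditioning reduces entropy, so
$$h(\hat Y_i|V)\ge h(\hat Y_1\hat Y_2|c_jGU_1U_2)-h(\hat Y_j|c_jG).$$
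By Lemma 1 and (3), the subtracted term is at most $m(h_j+\kappa+o(1))$.

Given $c_1,c_2,G,U_1,U_2$ and the past quantized outputs, the pair $(\hat Y_{1,t},\hat Y_{2,t})$ is a known shift of $(S_t+Z_{1,t},S_t+Z_{2,t})$. This pair is independent of the conditioning and has entropy $h_1+h_2+C_0(v_0)=h_1+h_2+\kappa$.

Moreover, $(\hat Y_1,\hat Y_2,G,\nu)$ determines $(\theta,u)$, and together with $c_j$ it determines $c_i$. Hence
$$I(c_i;\hat Y_1\hat Y_2|c_jGU_1U_2)\ge H(c_i)-\lambda.$$
Adding the two contributions gives
$$h(\hat Y_1\hat Y_2|c_jGU_1U_2)\ge H(c_i)-\lambda+m(h_1+h_2+\kappa).\tag{13}$$
Finally, $H(c_i)\ge m(R_i-\delta)-2$. ∎

### Proof of Lemma 4

Lemma 1 and (1) give
$$I_2\ge m\big(C_2(P)-C_2(v_2)-o(1)\big)=m(R_2-o(1)).$$
For Bob, $h(\hat Y_1|G)\le H(\theta)+h(\hat Y_1|G,\theta)$. So Lemma 1 and (3) give
$$I_1\ge m\big(C_1(P)-(R_1-R_2)-\kappa-o(1)\big)\ge m(R_2-o(1)).$$

The number $I_i$ is the divergence of the joint law of $(G,\hat Y_{i,1},\dots,\hat Y_{i,m})$ from the product of its $m+1$ marginals. A divergence on a product space is the supremum of the divergences over finite product partitions [26]. Put $r=\log M_0+\lambda<I_i$. We can therefore quantize each coordinate to a finite alphabet so that the divergence exceeds $r+2\eta$, for some $\eta>0$.

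For each candidate label, the receiver undoes its permutations and forms the empirical law of the $\ell$ quantized tuples. He accepts the candidate if this law has divergence greater than $r+\eta$ from the product of its own marginals. The true label is accepted with probability tending to one, by the law of large numbers.

For a false label, the permutations are uniform and independent of the receiver's data. Each of the $m$ output sequences is then uniform on its type class, independently of the others. A joint type $p$ with the observed marginals $p_0,\dots,p_m$ has probability
$$\frac{|\mathcal T_p|}{\prod_{t=0}^m|\mathcal T_{p_t}|}\le\operatorname{poly}(\ell)\,2^{-\ell D(p\|p_0\times\dots\times p_m)},$$
where $\mathcal T_p$ denotes the type class of $p$. There are polynomially many types and $2^{\ell r}$ labels. Hence some false label is accepted with probability at most $\operatorname{poly}(\ell)2^{-\ell\eta}$. ∎

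## B Proof of lemmas in Section 6

**Lemma 5.** $r_i\le C_i(P)-a_i+\delta$.

*Proof.* By (9),
$$n(r_i-\delta)\le I(W_i;Y_i^n|\Lambda)\le\sum_t\big[h(Y_{i,t})-h(Y_{i,t}|\Pi_tW_i)\big].$$
The first terms sum to at most $n(h_i+C_i(P))$, and the second terms sum to $n(h_i+a_i)$. ∎

**Lemma 6.** $r_j-\delta\le b_i-b_0\le r_j$.

*Proof.* The channel is memoryless, so
$$I(W_j;Y^n|W_i\Lambda)=\sum_tI(W_j;Y_t|\Pi_tW_i)=n(b_i-b_0).$$
By (9), the left side lies between $n(r_j-\delta)$ and $nr_j$. ∎

**Lemma 7.** $r_j\le b_i-a_i+2\delta$.

*Proof.* Put
$$A=(W_j,\Theta_A),\qquad B_t=(Y_j^t,\Theta_j),\qquad E_t=(W_i,Y_i^t,F^t,\Theta_i,\Omega).$$
Let $J_t=I(A;B_t|E_t)$, so that $J_0=0$. The feedback $F_t$ is a function of $(B_t,E_{t-1},Y_{i,t})$. Hence
$$J_t\le I(A;B_t|E_{t-1}Y_{i,t})=I(A;B_{t-1}|E_{t-1}Y_{i,t})+I(A;Y_{j,t}|B_{t-1}E_{t-1}Y_{i,t}).$$

Since $X_t$ is a function of $(A,E_{t-1})$, the first term is at most
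$$I(AY_{i,t};B_{t-1}|E_{t-1})=J_{t-1}.$$
The pair $(B_{t-1},E_{t-1})$ is equivalent to $(\Pi_t,W_i)$, and the two noises are independent. So the second term is at most $I(X_t;Y_{j,t}|Y_{i,t}\Pi_tW_i)$.

Summing over $t$ gives $J_n\le n(b_i-a_i)$. By (9),
$$nr_j=I(W_j;V_i|W_i)+I(W_j;B_n|E_n)+H(W_j|B_nE_n)\le2n\delta+J_n.\qquad∎$$

**Lemma 8.** $b_i\le C_0(v_i)$.

*Proof.* Let $T$ be a uniform time index and put $V=(T,\Pi_T,W_i)$. Let $\tilde Y=\alpha_1Y_{1,T}+\alpha_2Y_{2,T}$. The difference $Y_{1,T}-Y_{2,T}$ is independent of $(V,X_T,\tilde Y)$. Therefore
$$2^{2h(\tilde Y|V)}=2\pi eN_0\,2^{2b_i},\qquad2^{2h(Y_{i,T}|V)}=2\pi e(N_i+v_i).$$
Moreover, $Y_{i,T}$ equals $\tilde Y$ plus independent Gaussian noise of variance $N_i-N_0$. The conditional entropy power inequality [27] states that
$$2^{2h(Y_{i,T}|V)}\ge2^{2h(\tilde Y|V)}+2\pi e(N_i-N_0).$$
This gives $v_i+N_0\ge N_0\,2^{2b_i}$, which is the claim. ∎
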